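\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{corabc}[thmabc]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Zeta}{\mathsf{Z}}
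\newcommand{\Cone}{\mathcal{C}}
\newcommand{\std}[1]{\mathsf{b}_{#1}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\CG}{\mathrm{K}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hom}{Hom}

\title{Ask zeta functions of substitutions into graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-4em}

\begin{abstract}
  \small
  Rossmann and Voll expressed the ask zeta function of a join of two loopless
  graphs in terms of the ask zeta functions of the two graphs. We determine the
  ask zeta function of the matrix obtained by substituting arbitrary alternating
  matrices of linear forms for the vertices of an arbitrary graph. It follows
  that the join formula holds for all alternating matrices. We also obtain a
  formula for the functions $W^\pm_\Gamma(X,T)$ of every graph $\Gamma$.

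  We deduce that the largest pole of such a function is given by a linear
  programme, and that every rational number is the real part of a pole for some
  graph. This answers questions of Rossmann and Voll. It also proves the first
  half, and refutes the second half, of a conjecture of LaClair on log canonical
  thresholds of binomial edge ideals.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{2020 Mathematics Subject
Classification.} 11M41, 05C50, 15B33, 20E45, 14B05, 90C27.}}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An ask zeta function records how large the kernel of a matrix of linear forms
is, on average, over the finite quotients of a local ring. For alternating
matrices, this amounts to counting conjugacy classes of unipotent groups.
Rossmann and Voll~\cite{cico} attached two such functions, $W^+_\Gamma$ and
$W^-_\Gamma$, to each graph $\Gamma$. In~\cite{joins}, they found the effect of
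joins of loopless graphs on $W^-_\Gamma$.

A join is the result of substituting two graphs for the endpoints of an edge. In
this article, we replace the edge by any graph and the two graphs by any
alternating matrices. The resulting formula is of interest even when all the
substituted matrices are trivial. It then describes $W^\pm_\Gamma$ for every
graph, precisely enough to settle which poles and abscissae of convergence can
occur.

\subsection{Ask zeta functions of matrices and graphs}

\paragraph{Matrices.}
Let $\fO$ be a compact discrete valuation ring with maximal ideal $\fP$ and
residue field of size $q$. Let $A$ be an $n\times n$ matrix of linear forms over
$\fO$ in $\ell$ variables. Let $\alpha_k(A)$ be the mean size of the kernel of
$A(t)$ on row vectors in $(\fO/\fP^k)^n$, as $t$ ranges over $(\fO/\fP^k)^\ell$.
The \textbf{ask zeta function}~\cite{ask} of $A$ is
$\Zeta_A(T)=\sum_{k\ge 0}\alpha_k(A)T^k$. We call $A$ \textbf{alternating} if
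$A^\top=-A$ and the diagonal of $A$ vanishes.

\paragraph{Graphs.}
Our graphs are finite and have at least one vertex. They may have loops but no
parallel edges. For a graph $\Gamma=(V,E)$, the $V\times V$ matrix
$\sA^\pm_\Gamma$ has one variable $X_e$ for each $e\in E$. An edge $e=\{u,v\}$
with $u\ne v$ contributes the entries $X_e$ and $\pm X_e$ in positions $(u,v)$
and $(v,u)$. A loop $e=\{v\}$ contributes $X_e$ in position $(v,v)$. All other
entries are zero. By \cite[Thm~A]{cico} (see also \cite[\S1.3]{joins}), there
are $W^\pm_\Gamma(X,T)\in\QQ(X,T)$ with
$\Zeta_{\sA^\pm_\Gamma}(T)=W^\pm_\Gamma(q,T)$ for all $\fO$, where $q$ is
required to be odd in the $+$-case.

\paragraph{Groups.}
If $A$ is alternating and defined over $\ZZ$, then $q^{k\ell}\alpha_k(A)$ is the
number of conjugacy classes of the group of $\fO/\fP^k$-points of the Baer group
scheme of $A$; see \cite[\S1.8]{joins}. For loopless $\Gamma$ and
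$A=\sA^-_\Gamma$, this is the graphical group scheme of $\Gamma$. Our results on
alternating matrices are therefore also results on class numbers.

\subsection{Background: joins of loopless graphs}

The \textbf{join} $\Gamma_1\vee\Gamma_2$ is the disjoint union of $\Gamma_1$ and
$\Gamma_2$ together with all edges between the two. Our point of departure is
the following.

\begin{thm}[{Rossmann and Voll \cite[Thm~A]{joins}}]\label{thm:RV}
  For $i=1,2$, let $\Gamma_i$ be a loopless graph on $n_i$ vertices and let
  $z_i=X^{-n_i}$. Then
  \begin{multline*}
    (1-T)(1-XT)\,W^-_{\Gamma_1\vee\Gamma_2}(X,T)=z_1z_2XT-1\\
    +W^-_{\Gamma_1}(X,z_2T)(1-z_2T)(1-z_2XT)
    +W^-_{\Gamma_2}(X,z_1T)(1-z_1T)(1-z_1XT).
  \end{multline*}
\end{thm}

\subsection{Result: the Substitution Theorem}

\paragraph{Substitution.}
Let $\Gamma=(V,E)$ be a graph with adjacency relation $\sim$. Let
$\mathbf A=(A_v)_{v\in V}$ be a family of alternating matrices of linear forms
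over $\fO$ in disjoint sets of variables, where $A_v$ has size $n_v\ge1$. Define
a block matrix $\sA^\pm_\Gamma[\mathbf A]$ by starting from the block diagonal
matrix with blocks $A_v$ and making the following additions.
\begin{itemize}
\item For each edge $e=\{u,v\}$ with $u\ne v$, add $G_e$ to the $(u,v)$-block
  and $\pm G_e^\top$ to the $(v,u)$-block.
\item For each loop $e=\{v\}$, add $G_e$ to the $(v,v)$-block.
\end{itemize}
Here each $G_e$ is a matrix of the appropriate size whose entries are distinct
new variables. If every $A_v$ is the $1\times1$ zero matrix, we recover
$\sA^\pm_\Gamma$. If $\Gamma$ and the graphs $\Gamma_v$ are loopless and
$A_v=\sA^-_{\Gamma_v}$, then $\sA^-_\Gamma[\mathbf A]$ is the matrix of the
graph obtained by substituting $\Gamma_v$ for each vertex $v$.

\paragraph{Frames.}
Let $V_\bot=V\sqcup\{\bot\}$ and $E_\bot=E\cup\{\{v,\bot\}:v\in V\}$. Let
$(\std v)_{v\in V}$ be the standard basis of $\ZZ^V$. We define an
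$E_\bot\times V$ matrix $\sN=\sN^\pm_\Gamma$. The row of a nonloop
$\{u,v\}\in E$ is $\std u\pm\std v$, in either order. The row of a loop $\{v\}$,
and also that of $\{v,\bot\}$, is $\std v$. A set of edges is
\textbf{independent} if its rows are linearly independent over $\QQ$. A
\textbf{frame} is an independent set $B\subset E_\bot$ with $\card B=\card V$;
we write $\sN_B$ for its square submatrix. In the $-$-case with $\Gamma$
loopless, the independent sets are the forests and the frames are the spanning
trees of $(V_\bot,E_\bot)$.

\paragraph{Weights.}
Let
\[
  \Cone=\{a\in\RR^{V_\bot}:0\le a_v\le a_\bot\text{ for all }v\in V\},
  \qquad \Cone_\ZZ=\Cone\cap\ZZ^{V_\bot}.
\]
An edge $e=\{u,v\}$ has weight $a(e)=a_u+a_v$, so a loop at $v$ has weight
$2a_v$. We write $a(B)=\sum_{e\in B}a(e)$ and define
\begin{equation}\label{eq:f}
  f^\pm_\Gamma(a)=\min_{B\text{ frame}}a(B)-2\sum_{v\in V}a_v,
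  \qquad
  \check a_v=\min\bigl(\{a_\bot\}\cup\{a_u:u\sim v\}\bigr).
\end{equation}
For an alternating matrix $A$ of size $n$ and $j\in\ZZ$, let
\[
  \omega_j(A)=\begin{cases}
    q^{(n-1)j},& j\le0,\\[1mm]
    \dfrac{\alpha_j(A)-\alpha_{j-1}(A)}{q^j(1-q^{-n})},& j\ge1.
  \end{cases}
\]
The symbol $[P]$ stands for $1$ if the statement $P$ holds and for $0$
otherwise.

\begin{thmabc}[Substitution Theorem]\label{thm:subst}
  Let $\Gamma$ be any graph and let $\mathbf A$ be as above. In the $+$-case,
  let $q$ be odd. Then
  \[
    \Zeta_{\sA^\pm_\Gamma[\mathbf A]}(T)=
    \sum_{a\in\Cone_\ZZ}q^{f^\pm_\Gamma(a)}\,T^{a_\bot}
    \prod_{v\in V}(1-q^{-n_v})^{[a_v<a_\bot]}\,\omega_{\check a_v-a_v}(A_v).
  \]
  The formula also holds in the $+$-case for even $q$ if $a(B)$ in \eqref{eq:f}
  is replaced by $a(B)+\nu(\det\sN_B)$, where $\nu$ is the normalised valuation
  of $\fO$.
\end{thmabc}

In particular, the left-hand side depends on $A_v$ only through $n_v$ and
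$\Zeta_{A_v}(T)$.

\subsection{Result: joins of alternating matrices}

When $\Gamma$ is a single edge, Theorem~\ref{thm:subst} concerns the
\textbf{join}
$A_1\vee A_2=\left[\begin{smallmatrix}A_1&G\\-G^\top&A_2\end{smallmatrix}\right]$
of two matrices. It shows that Theorem~\ref{thm:RV} does not depend on graphs at
all.

\begin{thmabc}[Alternating joins]\label{thm:join}
  Let $A_1$ and $A_2$ be any alternating matrices of linear forms over $\fO$, of
  sizes $n_1$ and $n_2$ and in disjoint variables. Let $z_i=q^{-n_i}$. Then
  \begin{multline*}
    (1-T)(1-qT)\,\Zeta_{A_1\vee A_2}(T)=z_1z_2qT-1\\
    +\Zeta_{A_1}(z_2T)(1-z_2T)(1-z_2qT)
    +\Zeta_{A_2}(z_1T)(1-z_1T)(1-z_1qT).
  \end{multline*}
\end{thmabc}

\begin{rem}[Precursors and sharpness]\quad
  \begin{enumerate}[(i)]
  \item For matrices of cographs, Theorem~\ref{thm:join} is
    \cite[Prop.~8.4]{cico}. For matrices of loopless graphs, it is
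    Theorem~\ref{thm:RV}, whose proof in \cite{joins} uses that the relevant
    ideals of minors are monomial. No such property is assumed here.
  \item The assumption that the $A_i$ are alternating cannot be dropped. It was
    noted in \cite[\S1.4]{joins} that the formula of Theorem~\ref{thm:RV} can
    fail in the presence of loops. Proposition~\ref{prop:nogo} shows that no
    other formula can take its place: for either sign,
    $W^\pm_{\Gamma_1\vee\Gamma_2}$ is not a function of the $n_i$ and the
    $W^\pm_{\Gamma_i}$.
  \end{enumerate}
\end{rem}

\subsection{Result: a formula for all graphs}

Ask zeta functions of hypergraphs are sums over flags of sets of vertices
\cite[Thm~C]{cico}. This covers $W^-_\Gamma$ for cographs \cite[Thm~D]{cico} and
$W^\pm_\Gamma$ for reflexive graphs \cite[Thm~B]{joins}. A formula valid for all
graphs was asked for in \cite[Question~1.8(iii)]{cico}; see also
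\cite[\S12]{joins}. Ours uses flags of threshold graphs.

Let $\mathcal E$ be the set of all subsets of $V_\bot$ of size $1$ or $2$. For
$a\in\Cone$, the sets $\{e\in\mathcal E:a(e)\le h\}$ with $h\in\RR$ form a flag
$\Phi(a)$. Let $\Th(V)$ be the finite set of all these flags. For
$\Phi\in\Th(V)$, the set $\sup(\Phi)=\{v\in V:a_v<a_\bot\}$ is the same for all
$a$ with $\Phi(a)=\Phi$. Let
\[
  H_\Phi\bigl((Y_v)_{v\in V};Y_\bot\bigr)=
  \sum_{a\in\Cone_\ZZ,\ \Phi(a)=\Phi}\ \prod_{v\in V_\bot}Y_v^{a_v}.
\]
These objects depend on $V$ alone. Given $\Gamma$ and a sign, list $E_\bot$ in
an order compatible with $\Phi$ and keep each edge that is independent of those
already kept. Let $\deg_\Phi(v)$ be the degree of $v\in V_\bot$ in the resulting
frame. Loops always count twice towards degrees.

\begin{thmabc}[Flag formula]\label{thm:flags}
  For every graph $\Gamma=(V,E)$, we have
  \begin{align}
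    W^\pm_\Gamma(X,T)
    &=\sum_{a\in\Cone_\ZZ}(1-X^{-1})^{\#\{v\,:\,a_v<a_\bot\}}
      X^{f^\pm_\Gamma(a)}\,T^{a_\bot}\label{eq:series}\\
    &=\sum_{\Phi\in\Th(V)}(1-X^{-1})^{\card{\sup(\Phi)}}\,
      H_\Phi\bigl((X^{\deg_\Phi(v)-2})_{v\in V};X^{\deg_\Phi(\bot)}T\bigr).
      \label{eq:flags}
  \end{align}
  Each $H_\Phi$ is a rational function.
\end{thmabc}

The coefficient of $T$ in \eqref{eq:series}, for loopless $\Gamma$ in the
$-$-case, is due to Rossmann \cite[Cor.~B]{csp}. Unlike their counterparts for
hypergraphs, the $H_\Phi$ are given as lattice point sums and not as products of
geometric series. By Theorem~\ref{thm:values}\ref{it:denominators} below, any
general formula has to accommodate denominators $1-X^iT^j$ with $j$ exponential
in $\card V$.

\subsection{Result: poles and abscissae of convergence}

For a number field $K$ and a loopless graph $\Gamma$, consider the Dirichlet
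series
\[
  \zeta_{\Gamma,K}(s)=\prod_{\fp}W^-_\Gamma(q_\fp,q_\fp^{-s}),
\]
where $\fp$ runs over the finite places of $K$ and $q_\fp$ is the residue field
size. Then $\zeta_{\Gamma,K}(s-\card E)$ is the class-counting zeta function of
the graphical group scheme over the integers of $K$. For cographs, the abscissa
of convergence and the real parts of all local poles are integers
\cite[Thm~F]{cico}. In \cite[Question~1.8]{cico}, Rossmann and Voll asked
whether, for general graphs, the abscissa is always an integer, whether the real
parts are always half-integers, and how these numbers relate to other graph
invariants.

Let $\mathcal I\subset\RR^E$ be the convex hull of the indicator vectors of the
independent subsets of $E$. For $z\in\RR^E$, write $z(F)=\sum_{e\in F}z_e$, and
let $\deg_z(v)$ be the sum of the $z_e$ over the edges at $v$. Define
\[
  \tau^\pm(\Gamma)=\max\{z(E):z\in\mathcal I,\ \deg_z(v)\le2\text{ for all }v\in V\}.
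\]
For loopless $\Gamma$, the number $\tau^-(\Gamma)$ is the \textbf{fractional
path packing number}: it is the maximum of $z(E)$ subject to
\begin{equation}\label{eq:LP}
  z\ge0,\qquad \deg_z(v)\le2\ \ (v\in V),\qquad
  z(E[U])\le\card U-1\ \ (\emptyset\ne U\subset V),
\end{equation}
where $E[U]$ is the set of edges inside $U$. Let $\lambda^\pm(\Gamma)$ be the
maximum of $f^\pm_\Gamma$ on $\{a\in\Cone:a_\bot=1\}$, and let $P^\pm(\Gamma)$
be the polytope on which it is attained. Finally, let
\[
  d^\pm_k(\Gamma)=\max\{f^\pm_\Gamma(a):a\in\Cone_\ZZ,\ a_\bot=k\}.
\]

\begin{thmabc}[Largest poles]\label{thm:pole}
  Let $\Gamma$ be a graph on $n$ vertices and let $q\ge2$.
  \begin{enumerate}[(i)]
  \item\label{it:LP} $\lambda^\pm(\Gamma)=n-\tau^\pm(\Gamma)$.
  \item\label{it:pole} $W^\pm_\Gamma(q,q^{-s})$ has a pole of order
    $1+\dim P^\pm(\Gamma)$ at $s=\lambda^\pm(\Gamma)$. No pole has larger real
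    part.
  \item\label{it:global} If $\Gamma$ is loopless, then for every $K$, the
    abscissa of convergence of $\zeta_{\Gamma,K}(s)$ is
    $\sigma(\Gamma)=\max_{k\ge1}(d^-_k(\Gamma)+1)/k$.
  \end{enumerate}
\end{thmabc}

Both integrality questions have negative answers, and in the strongest possible
sense.

\begin{thmabc}[All rational values occur]\label{thm:values}
  Let $q\ge2$ and let $\Gamma$ range over connected loopless graphs.
  \begin{enumerate}[(i)]
  \item\label{it:lambda} The values of $\lambda^-(\Gamma)$ are exactly the
    rational numbers $\ge1$.
  \item\label{it:sigma} The values of $\sigma(\Gamma)$ are exactly the rational
    numbers $\ge2$.
  \item\label{it:all} The real parts of the poles of the
    $W^-_\Gamma(q,q^{-s})$ are exactly the rational numbers.
  \item\label{it:denominators} Let $D(n)$ be the largest denominator of such a
    real part for $\Gamma$ on $n\ge9$ vertices. Then
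    $2^{\lfloor(n-2)/7\rfloor}<D(n)\le6^{n/2}$.
  \end{enumerate}
\end{thmabc}

For instance, there is a graph on $9$ vertices with largest pole $4/3$, and one
on $12$ vertices with $\sigma(\Gamma)=7/2$; see Example~\ref{ex:small}. For a
given graph, we only list candidates for the smaller poles
(Corollary~\ref{cor:candidates}); we do not decide which of them cancel.

\begin{rem}
  Carnevale, Prosperi, and Rossmann~\cite{CPR} recently identified
  $d_1^-(\Gamma)$ with a truncated scattering number and deduced that computing
  it is NP-hard. By contrast, $\lambda^-(\Gamma)=\max_k d^-_k(\Gamma)/k$ can be
  computed in polynomial time, because \eqref{eq:LP} can be solved by the
  ellipsoid method~\cite{GLS}.
\end{rem}

\subsection{Related work: binomial edge ideals}

The \textbf{binomial edge ideal} $J_\Gamma$ of a loopless graph is the ideal of
$\CC[X_v,Y_v:v\in V]$ generated by the $X_uY_v-X_vY_u$ with $u\sim v$.
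LaClair~\cite[\S1]{LaClair} introduced the programme \eqref{eq:LP} in this
context. He conjectured that its value is the log canonical threshold
$\lct(J_\Gamma)$ and that this value lies in $\ZZ[\frac12]$. He proved both
statements for block graphs and for graphs of K\H{o}nig type.

\begin{corabc}\label{cor:lct}
  For every loopless graph $\Gamma$ with at least one edge,
  $\lct(J_\Gamma)=\tau^-(\Gamma)$. There is a graph on $9$ vertices for which
  this number is $23/3$.
\end{corabc}

\subsection{Methodology and overview}

In \S\ref{s:subst}, we prove Theorem~\ref{thm:subst} by counting pairs of
orthogonal vectors. We split each block of the second vector into a multiple of
the corresponding block of the first and a remainder. The remainders can be
counted one vertex at a time, and the multiples satisfy a linear system that
depends only on $\Gamma$. The minors of this system were parameterised by
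``animations'' in \cite[Thm~6.1]{joins}, and our Lemma~\ref{lem:system} can be
deduced from that work. We give a direct proof in terms of frames, which are the
bases of a matroid studied by Zaslavsky~\cite{Zas}.

Joins are the subject of \S\ref{s:joins}, and Theorem~\ref{thm:flags} is proved
in \S\ref{s:flags}. In \S\ref{s:poles}, we prove Theorem~\ref{thm:pole} and the
first part of Corollary~\ref{cor:lct}. The duality used there is modelled on the
Held--Karp bound for the travelling salesman problem~\cite{HK}.

The polytope underlying that bound is known to have vertices with large
denominators \cite{BP,Pri}. For Theorem~\ref{thm:values}, we need such
denominators in the optimal value of the unweighted programme \eqref{eq:LP}. In
\S\ref{s:chains}, we obtain them from graphs that encode addition chains.

\subsection{Notation}

We fix a uniformiser $\pi$ of $\fO$. A vector over $\fO$ or $\fO/\fP^k$ is
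\textbf{primitive} if one of its entries is a unit. We write $\CG_N$ for the
complete loopless graph on $N$ vertices, $\bullet$ for $\CG_1$, and $\oplus$ for
disjoint unions. Signs and graphs are omitted from $f^\pm_\Gamma$,
$d_k^\pm(\Gamma)$, and similar symbols when they are clear.

\section{Proof of the Substitution Theorem}\label{s:subst}

The constant terms in Theorem~\ref{thm:subst} are both $1$. We fix $k\ge1$ and
write $R=\fO/\fP^k$.

\subsection{Orthogonal pairs}

For $x,y\in R^n$, we regard $xAy^\top$ as a linear form over $R$. The following
form of the duality in \cite[\S2]{ask} is well known.

\begin{lemma}\label{lem:pairs}
  If $A$ has size $n$, then
  $\alpha_k(A)=q^{-kn}\,\#\{(x,y)\in R^n\times R^n:xAy^\top=0\}$.
\end{lemma}
\begin{proof}
  For $x\in R^n$, let $I_x$ be the image of the linear map $t\mapsto xA(t)$. The
  proportion of $t$ with $xA(t)=0$ is $\card{I_x}^{-1}$, so
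  $\alpha_k(A)=\sum_x\card{I_x}^{-1}$. We have $xAy^\top=0$ if and only if $y$
  is orthogonal to $I_x$. By the Smith normal form, there are
  $q^{kn}\card{I_x}^{-1}$ such $y$.
\end{proof}

Let $A$ be alternating of size $n$. Choose a primitive $\xi\in\fO^n$ and an
arbitrary $w\in\fO^n$ uniformly and independently. Let $p_j(A)$ be the
probability that $\xi Aw^\top\equiv0\pmod{\fP^j}$, with $p_j(A)=1$ for $j\le0$.

\begin{lemma}\label{lem:omega}
  $\omega_j(A)=q^{(n-1)j}p_j(A)$ for all $j\in\ZZ$.
\end{lemma}
\begin{proof}
  Let $j\ge1$. By Lemma~\ref{lem:pairs}, the probability that
  $xAw^\top\equiv0\pmod{\fP^j}$ for uniform $x,w\in\fO^n$ is
  $q^{-jn}\alpha_j(A)$. According to whether or not $\pi$ divides $x$, we get
  \[
    q^{-jn}\alpha_j(A)=q^{-n}\cdot q^{-(j-1)n}\alpha_{j-1}(A)+(1-q^{-n})p_j(A).
  \]
  Now solve for $p_j(A)$.
\end{proof}

\subsection{A linear system attached to a graph}

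Let $a\in\Cone_\ZZ$ with $a_\bot=k$. Let $S(a)$ be the set of all $s\in R^V$
such that
\begin{equation}\label{eq:system}
  \pi^{a_u}s_v\pm\pi^{a_v}s_u=0\quad(u\sim v,\ u\ne v),
  \qquad\pi^{a_v}s_v=0\quad(v\sim v).
\end{equation}

\begin{lemma}\label{lem:system}
  We have $\log_q\card{S(a)}=f^\pm_\Gamma(a)+\sum_{v\in V}a_v$, where
  $f^+_\Gamma$ is modified as in Theorem~\ref{thm:subst} if $q$ is even.
\end{lemma}
\begin{proof}
  Consider the matrix
  \[
    M=\operatorname{diag}(\pi^{a(e)})_{e\in E_\bot}\cdot\sN\cdot
    \operatorname{diag}(\pi^{-a_v})_{v\in V}.
  \]
  Up to signs, its rows are the coefficient vectors of \eqref{eq:system} and the
  vectors $\pi^k\std v$. Let $L\subset\fO^V$ be their span. Then
  $S(a)\approx\Hom(\fO^V/L,R)$. As $\pi^k$ annihilates $\fO^V/L$, we get
  $\card{S(a)}=\card{\fO^V/L}$. Hence $\log_q\card{S(a)}$ is the least valuation
  of a maximal minor of $M$, which is
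  \[
    \min_{B\text{ frame}}\bigl(a(B)+\nu(\det\sN_B)\bigr)-\sum_{v\in V}a_v.
  \]

  It remains to check that $\card{\det\sN_B}$ is $1$ in the $-$-case and a power
  of $2$ in the $+$-case. Expand the determinant along rows or columns with a
  single nonzero entry for as long as possible. In the matrix that is left,
  every row has exactly two nonzero entries and every column has at least two,
  hence exactly two. It is therefore the matrix of a disjoint union of cycles.
  In the $-$-case, a cycle has determinant $0$, so none can occur. In the
  $+$-case, a cycle of length $l$ has determinant $\pm(1-(-1)^l)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:subst}}

We count the pairs $(x,y)$ in Lemma~\ref{lem:pairs} for
$\sA^\pm_\Gamma[\mathbf A]$. Write $x=(x_v)$ and $y=(y_v)$ with
$x_v,y_v\in R^{n_v}$. The $A_v$ and the $G_e$ involve disjoint sets of
variables, so the conditions on $(x,y)$ are
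\begin{align}
  x_u\otimes y_v\pm y_u\otimes x_v&=0&&(u\sim v,\ u\ne v),\label{eq:c1}\\
  x_v\otimes y_v&=0&&(v\sim v),\label{eq:c2}\\
  x_vA_vy_v^\top&=0&&(v\in V).\label{eq:c3}
\end{align}

\paragraph{Separating the conditions.}
Fix $x$. Write $x_v=\pi^{a_v}\xi_v$ with $\xi_v$ primitive and $0\le a_v\le k$,
and let $a_\bot=k$. Choose free modules $M_v$ with $R^{n_v}=R\xi_v\oplus M_v$.
Write $y_v=s_v\xi_v+y_v'$ with $s_v\in R$ and $y_v'\in M_v$. The left-hand side
of \eqref{eq:c1} is
\[
  (\pi^{a_u}s_v\pm\pi^{a_v}s_u)\,\xi_u\otimes\xi_v
  \;+\;\xi_u\otimes\pi^{a_u}y_v'\;\pm\;\pi^{a_v}y_u'\otimes\xi_v.
\]
The three terms lie in different direct summands of $R^{n_u}\otimes R^{n_v}$.
Likewise, \eqref{eq:c2} says that $\pi^{a_v}s_v=0$ and $\pi^{a_v}y_v'=0$. Thus
\eqref{eq:c1} and \eqref{eq:c2} hold if and only if $s\in S(a)$ and
$y_v'\in\pi^{k-\check a_v}M_v$ for all $v$.

Since $A_v$ is alternating, $\xi_vA_v\xi_v^\top=0$. Hence \eqref{eq:c3} does not
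involve $s_v$. The number of admissible $y$ is therefore
$\card{S(a)}\prod_v\mu_v(x_v)$, where
\[
  \mu_v(x_v)=\#\{y'\in\pi^{k-\check a_v}M_v:\pi^{a_v}\xi_vA_v(y')^\top=0\}.
\]

\paragraph{Counting at one vertex.}
Let $j=\check a_v-a_v$. The module $\pi^{k-\check a_v}M_v$ has
$q^{(n_v-1)\check a_v}$ elements. Its element $\pi^{k-\check a_v}w$ is counted
by $\mu_v(x_v)$ if and only if $j\le0$ or $\xi_vA_vw^\top\equiv0\pmod{\fP^j}$.
As $\xi_vA_v\xi_v^\top=0$, the proportion of such $w$ is the same in $M_v$ as in
$R^{n_v}$.

Now fix $a$ and let $x_v$ vary. If $\xi_v$ is uniform among primitive vectors,
then $\pi^{a_v}\xi_v$ is uniform among the possible $x_v$. By
Lemma~\ref{lem:omega}, the mean of $\mu_v(x_v)$ is therefore
\[
  q^{(n_v-1)\check a_v}p_j(A_v)=q^{(n_v-1)a_v}\omega_j(A_v).
\]
There are $q^{n_v(k-a_v)}(1-q^{-n_v})^{[a_v<k]}$ possible $x_v$.

\paragraph{Conclusion.}
Multiplying these numbers and dividing by $\prod_vq^{kn_v}$, we obtain
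\[
  \alpha_k(\sA^\pm_\Gamma[\mathbf A])=
  \sum_{a\in\Cone_\ZZ,\ a_\bot=k}\card{S(a)}
  \prod_{v\in V}q^{-a_v}(1-q^{-n_v})^{[a_v<k]}\,\omega_{\check a_v-a_v}(A_v).
\]
Lemma~\ref{lem:system} completes the proof.\qed

\section{Joins}\label{s:joins}

\subsection{Proof of Theorem~\ref{thm:join}}

We apply Theorem~\ref{thm:subst} to $\CG_2$, with vertices $1$ and $2$. Here
$\check a_1=a_2$ and $\check a_2=a_1$. A lightest spanning tree of the triangle
on $\{1,2,\bot\}$ has weight $a_1+a_2+\min(a_1,a_2)+a_\bot$, so
$f(a)=a_\bot-\max(a_1,a_2)$. Let $i=f(a)$ and $j=\lvert a_1-a_2\rvert$. The
parameter $\min(a_1,a_2)\ge0$ is free and contributes a factor $1/(1-T)$. We
compute the remaining factor in three cases.

The terms with $a_1=a_2$ give
\[
  1+(1-z_1)(1-z_2)\frac{qT}{1-qT}.
\]
If $a_1<a_2$, then
$(1-z_1)\,\omega_j(A_1)\,\omega_{-j}(A_2)=(\alpha_j(A_1)-\alpha_{j-1}(A_1))z_2^j$.
These terms give
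\begin{multline*}
  \sum_{i\ge0}(1-z_2)^{[i>0]}(qT)^i\,
  \sum_{j\ge1}\bigl(\alpha_j(A_1)-\alpha_{j-1}(A_1)\bigr)(z_2T)^j\\
  =\frac{1-z_2qT}{1-qT}\bigl((1-z_2T)\Zeta_{A_1}(z_2T)-1\bigr).
\end{multline*}
The case $a_2<a_1$ is symmetric. Add the three contributions and multiply by
$1-qT$. The terms without $\Zeta_{A_1}$ or $\Zeta_{A_2}$ sum to
\[
  1-qT+(1-z_1)(1-z_2)qT-(1-z_1qT)-(1-z_2qT)=z_1z_2qT-1,
\]
as required.\qed

\medskip
We will need the following special case, which is in \cite[\S11]{joins}. As
$W^-_\bullet=1/(1-XT)$, every loopless $\Gamma$ satisfies
\begin{equation}\label{eq:cone}
  W^-_{\Gamma\vee\bullet}(X,T)=\frac{1-X^{-1}T}{1-XT}\,W^-_\Gamma(X,X^{-1}T).
\end{equation}

\subsection{There is no join formula for graphs with loops}

\begin{prop}\label{prop:nogo}
  Let $\Gamma$ be the path on three vertices. Let
  $\Gamma'=\hat\CG_2\oplus\bullet$, where $\hat\CG_2$ is an edge with loops at
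  both ends. For each sign, $W^\pm_\Gamma=W^\pm_{\Gamma'}$ but
  $W^\pm_{\Gamma\vee\bullet}\ne W^\pm_{\Gamma'\vee\bullet}$.
\end{prop}
\begin{proof}
  Since $\Gamma=(\bullet\oplus\bullet)\vee\bullet$, equation \eqref{eq:cone}
  gives $W^-_\Gamma=(1-X^{-1}T)/(1-XT)^2$. Negating the row of the middle vertex
  shows that $W^+_\Gamma=W^-_\Gamma$. By \cite[Thm~B and Table~1]{joins},
  $W^\pm_{\hat\CG_2}=(1-X^{-2}T)/(1-T)^2$. Adding an isolated vertex replaces
  $T$ by $XT$, so $W^\pm_{\Gamma'}=W^\pm_\Gamma$.

  We compare the coefficients of $T$ for the two joins, with $q$ odd. In any
  graph, let $x\in\FF_q^V$ have support $U$. Let $\partial U$ be the set of
  vertices outside $U$ with a neighbour in $U$. Let $\beta(U)$ be the number of
  components of the subgraph induced on $U$ that have no loop and, in the
  $+$-case, are bipartite. The vectors $y$ orthogonal to $x$ vanish on
  $\partial U$, are arbitrary outside $U\cup\partial U$, and have $\beta(U)$
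  degrees of freedom on $U$. By Lemma~\ref{lem:pairs},
  \[
    \alpha_1=\sum_{U\subset V}(1-q^{-1})^{\card U}q^{\beta(U)-\card{\partial U}}.
  \]

  For $\Gamma'\vee\bullet$ and either sign, no exponent
  $\beta(U)-\card{\partial U}$ is positive. Exactly four are zero, namely those
  of $\emptyset$, the leaf, the vertex set of $\Gamma'$, and $V$. So
  $\alpha_1\to4$ as $q\to\infty$.

  For $\Gamma\vee\bullet$ in the $-$-case, $U=V$ has exponent $1$, so
  $\alpha_1\to\infty$. In the $+$-case, no exponent is positive and exactly five
  are zero: those of $\emptyset$ and of the four sets containing both ends of
  $\Gamma$. So $\alpha_1\to5$.
\end{proof}

\section{Flags of threshold graphs}\label{s:flags}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
  The $1\times1$ zero matrix has $\alpha_j=q^j$, and hence $\omega_j=1$ for all
  $j$. Theorem~\ref{thm:subst} thus gives \eqref{eq:series} at $X=q$ for
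  infinitely many $q$, and therefore identically.

  The greedy algorithm finds a basis of least weight in any matroid~\cite{Edm}.
  So whenever $\Phi(a)=\Phi$, the frame defining $\deg_\Phi$ attains the minimum
  in \eqref{eq:f}, and
  \begin{equation}\label{eq:linear}
    f(a)=\sum_{v\in V}(\deg_\Phi(v)-2)\,a_v+\deg_\Phi(\bot)\,a_\bot.
  \end{equation}
  Collecting terms according to $\Phi(a)$ gives \eqref{eq:flags}.

  The hyperplanes $a(e)=a(e')$ for $e\ne e'$ in $\mathcal E$ and $a_v=0$ for
  $v\in V$ cut $\Cone$ into relatively open rational cones. On each of them,
  $\Phi(a)$ is constant. Triangulate without adding rays. This partitions
  $\Cone$ into finitely many relatively open simplicial cones, which we call
  \textbf{cells}. The lattice point generating function of a cell is a
  polynomial divided by $\prod_\rho(1-Y^\rho)$, where $\rho$ runs over the
  primitive generators of its rays; see \cite[\S4.5]{Sta}. Hence $H_\Phi$ is
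  rational. Each $\rho$ is a nonzero point of $\Cone_\ZZ$, so $\rho_\bot\ge1$,
  and the substitution in \eqref{eq:flags} does not annihilate any denominator.
\end{proof}

Equation \eqref{eq:linear} extends to the closure of a cell by continuity. The
contribution of a cell to $W^\pm_\Gamma$ therefore has the form
\begin{equation}\label{eq:cell}
  \frac{g(X,T)}{\prod_\rho\bigl(1-X^{f(\rho)}T^{\rho_\bot}\bigr)},
  \qquad g\in\ZZ[X^{\pm1},T].
\end{equation}

\begin{cor}\label{cor:candidates}
  Let $\Gamma$ have $n$ vertices and let $q\ge2$. Every pole of
  $W^\pm_\Gamma(q,q^{-s})$ has real part $f(\rho)/\rho_\bot$ for the primitive
  generator $\rho$ of a ray of some cell. Moreover, $\rho_\bot\le6^{n/2}$.
\end{cor}
\begin{proof}
  The first claim follows from \eqref{eq:cell}. Each of our hyperplanes has an
  integral normal vector whose nonzero entries are $(1)$, $(1,-1)$, $(2,-1,-1)$,
  or $(1,1,-1,-1)$. These vectors have length at most $\sqrt6$. A ray is cut out
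  by $n$ independent hyperplanes in $\RR^{n+1}$. It is thus spanned by the
  vector of signed maximal minors of their normals, and Hadamard's inequality
  gives the bound.
\end{proof}

\section{The largest pole}\label{s:poles}

Let $\Gamma=(V,E)$ have $n$ vertices, and fix a sign.

\subsection{A linear programme}

We use Edmonds's theorem~\cite{Edm}: the convex hull of the independent sets of
a matroid consists of all $z\ge0$ with $z(F)\le\rk(F)$ for every subset $F$ of
the ground set. For forests, these are the first and third conditions in
\eqref{eq:LP}.

\begin{proof}[Proof of Theorem~\ref{thm:pole}\ref{it:LP}]
  We first show that $\lambda\le n-\tau$. Let $z\in\mathcal I$ attain $\tau$.
  Extend it to $E_\bot$ by
  \[
    z_{\{v,\bot\}}=1-\tfrac12\deg_z(v)\ge0,
  \]
  where $\deg_z$ still refers to $E$ only. Then $z(E_\bot)=n$.

  We claim that $z(F)\le\rk(F)$ for all $F\subset E_\bot$. For a component $U$
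  of the graph $(V,F\cap E)$, let $F_U$ be the set of edges in $F$ that meet
  $U$. Both $z(F)$ and $\rk(F)$ are sums over the $F_U$. If $F_U\subset E$, then
  $z(F_U)\le\rk(F_U)$ because $z\in\mathcal I$. Otherwise $F_U$ contains an edge
  at $\bot$. By connectivity, its rows then span $\QQ^U$, and
  \[
    z(F_U)\le\sum_{v\in U}\bigl(\tfrac12\deg_z(v)+z_{\{v,\bot\}}\bigr)
    =\card U=\rk(F_U).
  \]
  This proves the claim. Since $z(E_\bot)=n$, it follows that $z$ is a convex
  combination of frames. Hence, for $a\in\Cone$ with $a_\bot=1$,
  \[
    f(a)\le\sum_{e\in E_\bot}z_e\,a(e)-2\sum_{v}a_v
    =\sum_{v}\bigl(\tfrac12\deg_z(v)-1\bigr)a_v+n-z(E)\le n-\tau.
  \]

  For the reverse inequality, let $a\in\RR_{\ge0}^V$ and define
  \begin{align*}
    g(a)&=\min_{z\in\mathcal I}\Bigl(n-z(E)+\sum_v(\deg_z(v)-2)a_v\Bigr)\\
        &=n-2\sum_va_v-\max_{F\subset E\text{ independent}}\ \sum_{e\in F}(1-a(e)).
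  \end{align*}
  By linear programming duality, $\max_{a\ge0}g(a)=n-\tau$. Edges with
  $a(e)\ge1$ can be dropped from $F$ without loss. Replacing each $a_v$ by
  $\min(a_v,1)$ therefore does not decrease $g(a)$. So some $a\in[0,1]^V$
  satisfies $g(a)=n-\tau$. Put $a_\bot=1$. If $B$ is a frame and $F=B\cap E$,
  then the $n-\card F$ edges of $B$ at $\bot$ have weight at least $1$. Thus
  $a(B)\ge n-\sum_{e\in F}(1-a(e))$, and $f(a)\ge g(a)=n-\tau$.
\end{proof}

\subsection{Local and global convergence}

The function $f$ is homogeneous of degree one and is a minimum of finitely many
integral linear forms. Hence $P=P^\pm(\Gamma)$ is a nonempty rational polytope,
and
\begin{equation}\label{eq:dk}
  d_k\le k\lambda\text{ for all }k,\text{ with equality for some }k\ge1.
\end{equation}
Let $w_k(X)$ be the coefficient of $T^k$ in $W^\pm_\Gamma$. By
\eqref{eq:series}, it is a Laurent polynomial of degree $d_k$ with positive
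leading coefficient, and
\begin{equation}\label{eq:bounds}
  2^{-n}q^{d_k}\le w_k(q)\le(k+1)^nq^{d_k}\qquad(q\ge2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pole}\ref{it:pole}]
  By Corollary~\ref{cor:candidates}, no pole has real part greater than
  $\lambda$. A factor in the denominator of \eqref{eq:cell} vanishes at
  $(q,q^{-\lambda})$ only if $\rho/\rho_\bot\in P$. The rays of a cell are
  linearly independent, so at most $1+\dim P$ factors vanish, each of them to
  first order. This bounds the order of the pole from above.

  Conversely, for $0<T<q^{-\lambda}$, equation \eqref{eq:series} gives
  \[
    W^\pm_\Gamma(q,T)\ge2^{-n}\sum_{k\ge0}\#(kP\cap\ZZ^{V_\bot})\,(q^\lambda T)^k.
  \]
  The Ehrhart series of the rational polytope $P$ has a pole of order $1+\dim P$
  at $1$; see \cite[\S4.6]{Sta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pole}\ref{it:global}]
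  By \eqref{eq:dk}, we have $(d_k+1)/k\le\lambda+1/k$, with equality for some
  $k$. So the maximum $\sigma$ exists. All coefficients are nonnegative, so the
  Euler product converges at a real $s$ if and only if
  $\sum_\fp\sum_{k\ge1}w_k(q_\fp)q_\fp^{-ks}$ does. For $s=\sigma$, there is a
  $k$ with $d_k-ks=-1$, and the sum diverges by \eqref{eq:bounds}. For
  $s=\sigma+\varepsilon$ with $\varepsilon>0$, we have
  $d_k-ks\le-1-k\varepsilon$ for all $k\ge1$. The sum is then at most
  \[
    \sum_\fp q_\fp^{-1-\varepsilon}\ \sum_{k\ge1}(k+1)^n2^{-(k-1)\varepsilon}<\infty.
    \qedhere
  \]
\end{proof}

\subsection{Log canonical thresholds}

\begin{proof}[Proof of Corollary~\ref{cor:lct}]
  Let $Y\subset\mathbb A^{2n}_\ZZ$ be defined by the generators of $J_\Gamma$,
  and let $Y_m$ be its $m$th jet scheme. A theorem of Musta\c{t}\u{a}~\cite{Mus}
  states that
  \[
    \lct(J_\Gamma)=2n-\sup_{k\ge1}\frac{\dim(Y_{k-1}\otimes\CC)}{k}.
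  \]
  (As $J_\Gamma$ is homogeneous, this is also the threshold at the origin.) By
  Lemma~\ref{lem:pairs} for $\fO=\FF_q[\![t]\!]$, we have
  $\card{Y_{k-1}(\FF_q)}=q^{kn}w_k(q)$ for every prime power $q$. By
  \eqref{eq:bounds} and the Lang--Weil estimates, all fibres of $Y_{k-1}$ in
  positive characteristic have dimension $kn+d^-_k$. The same is then true of
  the generic fibre. By \eqref{eq:dk} and Theorem~\ref{thm:pole}\ref{it:LP},
  $\lct(J_\Gamma)=n-\lambda^-(\Gamma)=\tau^-(\Gamma)$. The graph on nine
  vertices is given in Example~\ref{ex:small}.
\end{proof}

\section{Graphs from addition chains}\label{s:chains}

In this section, all graphs are loopless and the sign is $-$.

\subsection{The construction}

An \textbf{addition chain} is a finite set $S$ of positive integers with
$1\in S$, together with a decomposition $c=c'+c''$, where $c',c''\in S$, for
each $c\in S^*=S\setminus\{1\}$. We assume that $r=\card{S^*}\ge1$ and we let
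$b=1+\max S$. Every $b\ge3$ arises in this way, for instance from
$S=\{1,\dotsc,b-1\}$.

The graph $\Gamma_S$ consists of the following.
\begin{itemize}
\item For each $c\in S$, a \textbf{hub} $h_c$ and a leaf $\ell_c$ adjacent to
  it.
\item For each $c\in S^*$, a \textbf{pentagon} with vertices
  $u_c',v_c',u_c,v_c'',u_c''$ in cyclic order, and the three edges
  $\{u_c,h_c\}$, $\{u_c',h_{c'}\}$, and $\{u_c'',h_{c''}\}$.
\item The edge $\{h_1,h_{b-1}\}$.
\end{itemize}
It is connected and has $n=7r+2$ vertices.

\begin{prop}\label{prop:chain}
  $\lambda(\Gamma_S)=r+1/b$ and $d_b(\Gamma_S)=rb+1$.
\end{prop}
\begin{proof}
  By \eqref{eq:dk}, it suffices to show that $d_b\ge rb+1$ and
  $\lambda\le r+1/b$.

  \smallskip\noindent\textit{The lower bound.}
  Define $a\in\Cone_\ZZ$ by
  \[
    a_\bot=b,\qquad a_{h_c}=b-c,\qquad a_{u_c}=c,\qquad a_{u_c'}=c',\qquad
    a_{u_c''}=c'',
  \]
  and let $a$ vanish at all other vertices. With $\Sigma=\sum_{c\in S^*}c$, we
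  have $\sum_{v\in V}a_v=(r+1)b+\Sigma-1$.

  The edges of the pentagon of $c$ have weights $c',c'',c,c,c$. The edge
  $\{h_c,\ell_c\}$ has weight $b-c$. Every other edge in $E_\bot$ has weight at
  least $b$. A spanning tree $B$ of $(V_\bot,E_\bot)$ has $n$ edges, of which at
  most four belong to any one pentagon. The four lightest edges of the pentagon
  of $c$ have total weight $3c$. Therefore
  \[
    a(B)\ge nb-\sum_{c\in S^*}(4b-3c)-\sum_{c\in S}c=(3r+2)b+2\Sigma-1.
  \]
  It follows that $f(a)\ge rb+1$.

  \smallskip\noindent\textit{The upper bound.}
  Start with the multiset $\{1,b-1\}$ and repeatedly replace an element $c\ne1$
  by $c'$ and $c''$. The sum stays equal to $b$, so after $b-2$ steps we reach
  $b$ copies of $1$. For $c\in S^*$, let $bt_c$ be the number of steps in which
  $c$ is replaced. Then $0\le t_c\le1$ and $\sum_{c\in S^*}t_c=(b-2)/b$.
  Counting how often $c\in S$ is produced gives
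  \begin{equation}\label{eq:flow}
    \frac{[c\in\{1,b-1\}]}{b}+\sum_{g\in S^*}\bigl([g'=c]+[g''=c]\bigr)t_g
    =\begin{cases}t_c,&c\ne1,\\1,&c=1.\end{cases}
  \end{equation}
  Define $z\in\RR^E$ by
  \[
    z_e=\begin{cases}
      1/b,& e=\{h_1,h_{b-1}\},\\
      t_c,& e=\{u_c',h_{c'}\},\ \{u_c'',h_{c''}\},\text{ or }\{u_c,v_c'\},\\
      1-t_c,& e=\{u_c,h_c\}\text{ or }\{u_c',u_c''\},\\
      1,&\text{otherwise.}
    \end{cases}
  \]
  We check the conditions in \eqref{eq:LP}. By \eqref{eq:flow}, the edges at a
  hub other than its leaf edge have total value $1$. Hubs thus have degree $2$.
  So do $u_c$, $u_c'$, $u_c''$, and $v_c''$, while $v_c'$ has degree $1+t_c$ and
  leaves have degree $1$.

  Next, let $U\subset V$ with $\card U\ge2$. Deleting a leaf from $U$ lowers
  $z(E[U])$ by at most $1$, so we may assume that $U$ contains no leaf. On a
  pentagon $\Pi$, the vector $z$ is a convex combination of two spanning paths,
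  obtained by omitting $\{u_c',u_c''\}$ or $\{u_c,v_c'\}$. If $\Pi$ meets $U$,
  then its edges therefore contribute at most $\card{U\cap\Pi}-1$ to $z(E[U])$.
  The remaining edges contribute at most the number of hubs in $U$. Hence
  $z(E[U])\le\card U-1$ if $U$ meets a pentagon. If it does not, then
  $z(E[U])\le1/b$.

  Thus $z$ is feasible, and
  \[
    \tau(\Gamma_S)\ge z(E)=(r+1)+\frac1b+\sum_{c\in S^*}(5+t_c)=6r+2-\frac1b.
  \]
  Theorem~\ref{thm:pole}\ref{it:LP} now gives $\lambda\le r+1/b$.
\end{proof}

\subsection{Disjoint unions and cones}

Write $m\Gamma$ for the disjoint union of $m$ copies of $\Gamma$.

\begin{lemma}\label{lem:shift}
  Let $\Gamma$ be loopless and let $m,N\ge1$.
  \begin{enumerate}[(i)]
  \item\label{it:union} $d_k(m\Gamma)=m\,d_k(\Gamma)$ for all $k$.
  \item\label{it:cone} $\lambda(\Gamma\vee\CG_N)=\max(1,\lambda(\Gamma)-N)$ and
    $\sigma(\Gamma\vee\CG_N)=\max(2,\sigma(\Gamma)-N)$.
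  \item\label{it:survive} If $\lambda(\Gamma)>1$, then
    $W^-_{\Gamma\vee\CG_N}(q,q^{-s})$ has a pole at $s=\lambda(\Gamma)-N$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part \ref{it:union} holds because $\alpha_k$ is multiplicative on block
  diagonal matrices in disjoint variables.

  For \ref{it:cone}, we may assume that $N=1$. The first factor on the right of
  \eqref{eq:cone} is $1+(1-X^{-2})\sum_{i\ge1}X^iT^i$. Leading coefficients are
  positive and cannot cancel, so
  \[
    d_k(\Gamma\vee\bullet)=\max_{0\le j\le k}\bigl(d_j(\Gamma)+k-2j\bigr).
  \]
  For $\delta\in\{0,1\}$, we have to maximise $1+(d_j(\Gamma)+\delta-2j)/k$ over
  $k\ge\max(j,1)$. For $j=0$, the maximum is $1+\delta$. For $j\ge1$, either the
  expression is less than $1$ for all $k$, or it is largest at $k=j$. At $k=j$,
  it equals $(d_j(\Gamma)+\delta)/j-1$. The two claims are the cases $\delta=0$
  and $\delta=1$.

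  For \ref{it:survive}, iterate \eqref{eq:cone} to get
  \[
    W^-_{\Gamma\vee\CG_N}(X,T)=\frac{(1-X^{-N}T)(1-X^{1-N}T)}{(1-T)(1-XT)}\,
    W^-_\Gamma(X,X^{-N}T).
  \]
  At $(X,T)=(q,q^{-s})$, the only real zeros of the numerator are $s=-N$ and
  $s=1-N$. Both are less than $\lambda(\Gamma)-N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:values}}

All the numbers in question are rational, by Theorem~\ref{thm:pole} and
Corollary~\ref{cor:candidates}. Every spanning tree of $(V_\bot,E_\bot)$ has an
edge at $\bot$. Taking $a=0$ on $V$, we see that $d_1\ge1$. Hence $\lambda\ge1$
and $\sigma\ge2$.

Let $\theta\in\QQ$. Choose $b\ge3$ with $b\theta\in\ZZ$, and an addition chain
$S$ with $\max S=b-1$. By Proposition~\ref{prop:chain} and
Lemma~\ref{lem:shift}\ref{it:union},
\[
  \lambda(m\Gamma_S)=mr+m/b.
\]
For large $m\equiv b\theta\pmod b$, the difference
$N=\lambda(m\Gamma_S)-\theta$ is a positive integer. The graph
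$m\Gamma_S\vee\CG_N$ is connected. By Lemma~\ref{lem:shift}, it has a pole at
$\theta$, and this is its largest pole if $\theta\ge1$. This proves
\ref{it:lambda} and \ref{it:all}.

For \ref{it:sigma}, let $\theta\ge2$ and $m\ge b$. If $k<b$, then
$d_k(\Gamma_S)\le\lfloor kr+k/b\rfloor=kr$, and so
$(d_k(m\Gamma_S)+1)/k\le mr+1$. If $k\ge b$, then
$(d_k(m\Gamma_S)+1)/k\le mr+(m+1)/b$, with equality for $k=b$. Hence
\[
  \sigma(m\Gamma_S)=mr+(m+1)/b.
\]
For large $m\equiv b\theta-1\pmod b$, the difference
$N=\sigma(m\Gamma_S)-\theta$ is a positive integer, and
$\sigma(m\Gamma_S\vee\CG_N)=\theta$ by Lemma~\ref{lem:shift}\ref{it:cone}.

The upper bound in \ref{it:denominators} is Corollary~\ref{cor:candidates}. For
the lower bound, let $r=\lfloor(n-2)/7\rfloor$ and $S=\{1,2,4,\dotsc,2^r\}$.
Then $\lambda(\Gamma_S)=r+1/(2^r+1)$. If $N=n-7r-2$ is positive, we replace
$\Gamma_S$ by $\Gamma_S\vee\CG_N$ and apply
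Lemma~\ref{lem:shift}\ref{it:survive}.\qed

\begin{ex}\label{ex:small}\quad
  \begin{enumerate}[(i)]
  \item For $S=\{1,2\}$, the graph $\Gamma_S$ has $9$ vertices and $11$ edges.
    We have $\lambda(\Gamma_S)=4/3$ and $\lct(J_{\Gamma_S})=\tau(\Gamma_S)=23/3$.
  \item Let $\Gamma$ be a triangle with one leaf attached to each corner. Let
    $z$ be $1$ on the leaf edges and $1/2$ on the triangle. This is feasible for
    \eqref{eq:LP}, so $\lambda(\Gamma)\le3/2$. Let $a$ be $0$ on the leaves, $1$
    on the triangle, and $2$ at $\bot$. Every spanning tree then has weight at
    least $9$, so $d_2(\Gamma)=3$. The graph $2\Gamma$ on $12$ vertices
    therefore has $d_1\le2$, $d_2=6$, and $d_k\le3k$ for all $k$. Hence
    $\sigma(2\Gamma)=7/2$.
  \end{enumerate}
\end{ex}

\end{document}
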